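\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathrm{Pr}}
\newcommand{\Div}[2]{\mathbb{D}\left(#1\,\|\,#2\right)}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}

\title{Welfare Maximization with Limited Interaction,\\ One Item at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the question of how much interaction is needed to allocate items efficiently among $n$ unit-demand bidders. Alon, Nisan, Raz and Weinstein (FOCS'15) proved that if each bidder writes $n^{1/5^{r+1}}$ bits per round on a shared blackboard, then every $r$-round protocol has approximation ratio $\Omega(n^{1/5^{r+1}})$. Their proof applies round elimination to a recursively defined distribution.

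We give a short proof of this lower bound with neither recursion nor round elimination. The items in the hard distribution are independent, and the analysis follows a single convex potential attached to a single item. The proof also gives more: with bandwidth $\ell$, every $r$-round (randomized) protocol has approximation ratio $\Omega\big(n^{1/(2r)}/(r\sqrt{\ell})\big)$. In particular, it recovers the $\Omega(\log n/\log\log n)$ round lower bound of Braverman and Oshman (FOCS'17).
\end{abstract}

\section{Introduction}

This paper is about finding a large matching in a bipartite graph with few rounds of communication. Each of $n$ bidders privately knows which of $m$ items she wants. In every round the bidders simultaneously post short messages on a blackboard, and after the last round a referee allocates the items according to what was posted.

The problem is due to Dobzinski, Nisan and Oren \cite{DNO14}. They obtained an $O(n^{1/(r+1)})$-approximation with $r$ rounds of $O(\log n)$-bit messages, and showed that this is essentially optimal for $r=1$. Alon, Nisan, Raz and Weinstein \cite{ANRW15} proved the first lower bound for general $r$: with messages of $n^{1/5^{r+1}}$ bits, the approximation ratio is $\Omega(n^{1/5^{r+1}})$. We give a simpler proof of their theorem, which yields it in the following stronger form.

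\vspace{0.15in}
\noindent
{\bf Theorem:} Let $r\ge1$. An $r$-round protocol with messages of at most $\ell$ bits, whether deterministic or randomized, has approximation ratio at least $n^{1/(2r)}/(90\,r\sqrt{\ell})$ on markets with $n$ bidders and $n$ items.
\vspace{0.15in}

\noindent
Theorem~\ref{thm_main} also records the bound of \cite{ANRW15} with its original constant, on graphs in which all bidders can be matched.

\paragraph{Our Techniques.}
Every item independently draws a hidden popularity $p$ from a geometric sequence of length $r+1$, and every bidder wants it with probability $p$. Once the other popularities are fixed, a bidder's input is one bit about this item together with what amounts to private coins. It therefore suffices to study a game in which each player holds one bit, and the referee has to name a player who holds a $1$.

For this game we use a potential $W$, which measures on a logarithmic scale how much less likely the transcript is at popularity $p$ than at popularity $0$. While $W$ is small, one round raises it by no more than the information the players reveal, up to constants. Moreover, $W$ is convex in $p$ and vanishes at $p=0$, so passing to the next popularity divides it by $n^{1/r}$. Alternating these two steps $r$ times proves the theorem.

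The protocol and the set of players stay the same throughout. Hence we never have to embed a small market in a large one and sample the missing inputs given the first message, which is the main difficulty in \cite{ANRW15}. The only tools are the chain rule for mutual information and the concavity of the logarithm.

\subsection{More context and related models}

Two earlier papers are close to this one. Braverman and Oshman \cite{BO17} proved a tradeoff between rounds and communication for multiparty set disjointness, and used their proof to show that a constant approximation for matching needs $\Omega(\log n/\log\log n)$ rounds. The overall plan that we follow should be credited to them: reduce to a one-bit problem by a direct sum, and show that each round disposes of only one density in a geometric sequence.\footnote{Our account of the results of \cite{BO17} follows its abstract and the summary in \cite{MMS26}. Its method is described from memory, and we have not compared the two analyses line by line.} The direct sum for conditional information and the product formula for transcripts are standard, see \cite{BJKS04}.

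Mehra, Mukhopadhyay and Shah \cite{MMS26} recently proved a lower bound of $\Omega(n^{1/(2r)}/r)$ for algorithms that make $O(n)$ \emph{demand queries} in each of $r$ rounds. Up to the choice of parameters, the distribution in Section~\ref{sec_dist} is theirs. Demand queries allow only one kind of message, so their theorem does not cover blackboard protocols. They report that \cite{ANRW15} is the only stated multi-round blackboard lower bound for superconstant ratios, and expect that extending \cite{BO17} to this range would take significant technical changes. Our contribution is the short analysis of the one-bit problem through the potential $W$ (Lemma~\ref{lem_game}), which handles arbitrary messages and all ratios at once.

The round elimination technique of \cite{ANRW15} has been extended to subadditive bidders \cite{A17} and to the model in which both endpoints of an edge see it \cite{AKZ22}. We do not treat these settings.

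Finally, the formal theorem in \cite{ANRW15} is phrased for the particular distribution constructed there. For completeness, Appendix~\ref{app} proves that formulation as well, by using the private-coin point of view to shorten the original argument. The body of the paper does not depend on the appendix.

\subsection{Open problems}

For logarithmic bandwidth and fixed $r$, the exponent of the best approximation ratio now lies between $1/(2r)$ and $1/(r+1)$. These agree only for $r=1$, and the same gap is left for demand queries in \cite{MMS26}. It would also be interesting to adapt the potential to the model of \cite{AKZ22}, where shared edges destroy the product formula that we rely on.

\section{Preliminaries}

All random variables take finitely many values, and all logarithms are natural. For a vector $L=(L_1,\ldots,L_m)$, we let $L_{-v}$ be $L$ without its $v$'th coordinate. Bidders are also called players.

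\subsection{Communication Model}

The input is a bipartite graph $G$ between bidders $[n]$ and items $[m]$. Let $X_{uv}\in\{0,1\}$ indicate the edge $(u,v)$. Bidder $u$ knows $X_{u1},\ldots,X_{um}$. A protocol $\pi$ with \emph{bandwidth} $\ell$ proceeds in $r$ rounds. In each of them every bidder writes at most $\ell$ bits, chosen as a function of her input and of all messages from earlier rounds. We write $\Pi_t$ for the list of messages of the first $t$ rounds, and $\Pi:=\Pi_r$ for the whole transcript. The referee sees $\Pi$ and outputs a set of disjoint bidder--item pairs. These need not be edges, and $N_\pi(G)$ denotes the number of them that are.

\begin{definition}[Approximate Matchings]
Under a distribution on graphs $G$, the \emph{expected matching size} of $\pi$ is $\E[N_\pi(G)]$. Its \emph{approximation ratio} is the expected size of a maximum matching of $G$, divided by $\E[N_\pi(G)]$.
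\end{definition}

A randomized protocol may use public and private coins. For any input distribution the coins can be fixed without lowering the expected matching size, so it is enough to bound this quantity for deterministic protocols.

\subsection{Information theory}

The divergence between two distributions is $\Div{P}{Q}:=\sum_z P(z)\ln\frac{P(z)}{Q(z)}\ge0$, and conditional mutual information is
\begin{equation}\label{eq_mi}
I(A;B\mid C):=\sum_{a,c}\Prb[A=a,C=c]\cdot\Div{(B\mid A=a,C=c)}{(B\mid C=c)}.
\end{equation}
We need two standard consequences of the chain rule (see \cite{CT91}), where $H$ denotes entropy.

\begin{fact}\label{fact_mono}
If $B$ and $C$ are functions of $Z$, then $I(A;B\mid C)\le I(A;Z)$.
\end{fact}

\begin{fact}\label{fact_sum}
If $A_1,\ldots,A_k$ are independent given $C$, then $\sum_i I(A_i;B\mid C)\le H(B)$.
\end{fact}

There are fewer than $e^{2\ell}$ strings of at most $\ell$ bits. Hence each message has entropy at most $2\ell$, and $H(\Pi)\le 2nr\ell$.

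\section{A hard distribution for $r$-round protocols}\label{sec_dist}

Given positive integers $r$, $\ell$ and $m\ge n$, let
\[
d:=n^{1/r},\qquad \gamma:=5\sqrt{\ell/d},\qquad p_t:=\frac{1}{2d^{\,t-1}}\quad(t=1,\ldots,r+1).
\]
The popularities $p_t$ thus fall from $p_1=1/2$ to $p_{r+1}=1/(2n)$. When $r\gamma\le1/2$, Figure~\ref{fig_mu} defines a distribution $\mu$ on graphs with $n$ bidders and $m$ items.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
\vspace{1ex}
\begin{center}\textbf{The hard distribution $\mu$}\end{center}
\begin{enumerate}
\item Each item $v$ independently draws a \emph{level} $L_v$. Each of the levels $1,\ldots,r$ has probability $\gamma$, and level $r+1$ has probability $1-r\gamma$.
\item Given $L=(L_1,\ldots,L_m)$, the bits $X_{uv}$ are independent, and $X_{uv}=1$ with probability $p_{L_v}$.
\end{enumerate}
\vspace{0.5ex}
\end{minipage}}
\caption{Independent items with hidden popularities.}
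\label{fig_mu}
\end{figure}

Call an item \emph{private} to bidder $u$ if $u$ is its only neighbor. All bidders who have a private item can be matched simultaneously.

\begin{fact}\label{fact_opt}
Under $\mu$, a given bidder has no private item with probability at most $e^{-m/(8n)}$.
\end{fact}

\begin{proof}
The items are independent, and each is private to the given bidder with probability at least
$(1-r\gamma)\cdot\frac1{2n}\cdot\left(1-\frac1{2n}\right)^{n-1}\ge\frac1{8n}$.
\end{proof}

\section{The lower bound}\label{sec_lb}

\begin{theorem}[Main Result]\label{thm_main}
Let $n,r,\ell$ be positive integers.
\begin{enumerate}[(i)]
\item There is a distribution on graphs with $n$ bidders and $n$ items under which every $r$-round protocol with bandwidth $\ell$ has approximation ratio at least $n^{1/(2r)}/(90\,r\sqrt\ell)$.
\item Suppose $\ell\le n^{1/5^{r+1}}$. There is a distribution on graphs with $n$ bidders, at most $n^2$ items and a matching of size $n$, under which every $r$-round protocol with bandwidth $\ell$ has expected matching size at most $5n^{1-1/5^{r+1}}$.
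\end{enumerate}
\end{theorem}

Here is the intuition. A large matching must consist mostly of items of level $r+1$, but these make up a tiny part of each bidder's demand set. That set is dominated by items of level $1$, so the first round says little about any other item. Once the items of level $1$ are recognized, those of level $2$ dominate what remains, and so on. After $r$ rounds the last level is still essentially untouched.

To make this precise we consider the following \emph{one-item game}. Each player $u\in[n]$ holds a bit $X_u$ and independent private coins. The players communicate for $r$ rounds as before, and then the referee names a player $U=U(\Pi)$. They win if $X_U=1$. For $0\le p\le1/2$, we write $\Prb_p$, $\E_p$ and $I_p$ when the bits are independent and each equals $1$ with probability $p$. In particular, $\Prb_0$ refers to the all-zero input. The information cost of the protocol at $p$ is
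\[
\IC(p):=\sum_{u=1}^n I_p(X_u;\Pi).
\]

\begin{lemma}\label{lem_game}
Every $r$-round protocol for the one-item game satisfies
\[
\Prb_{p_{r+1}}[X_U=1]\;\le\;p_{r+1}+\frac1d\sum_{t=1}^r\big(11\,\IC(p_t)+2\big).
\]
\end{lemma}

\begin{proof}
Let $\tau$ be a transcript of $t$ rounds; we also write $\tau$ for the event $\Pi_t=\tau$. This event imposes one condition on each player's bit and coins: in every round, when shown the earlier rounds of $\tau$, she must write the message that $\tau$ assigns to her. Let $q_u(\tau,p)$ be the probability of $u$'s condition when her bit is $1$ with probability $p$. It is an affine function of $p$, and $q_u(\tau,p)\ge(1-p)\,q_u(\tau,0)$. By independence,
\[
\Prb_0[\tau]=\prod_{w}q_w(\tau,0),\qquad
\Prb_p[\tau\mid X_u=0]=q_u(\tau,0)\prod_{w\ne u}q_w(\tau,p).
\]
For $\tau$ with $\Prb_0[\tau]>0$, define the potential
\begin{equation}\label{eq_W}
W(\tau,p):=\max\Big\{0,\ \max_{u}\sum_{w\ne u}\ln\frac{q_w(\tau,0)}{q_w(\tau,p)}\Big\}.
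\end{equation}
By the two product formulas,
\begin{equation}\label{eq_measure}
\Prb_p[\tau,\ X_u=0]\;\ge\;(1-p)\,e^{-W(\tau,p)}\,\Prb_0[\tau]\qquad\text{for every player }u.
\end{equation}
Each summand in \eqref{eq_W} is convex in $p$ and vanishes at $p=0$. The same is then true of $W$, and so
\begin{equation}\label{eq_convex}
W(\tau,p/d)\;\le\;W(\tau,p)/d.
\end{equation}
The next claim bounds the effect of a single round.

\begin{claim}\label{cl_round}
Fix $t\in[r]$ and $p\le1/2$, and let $V:=W(\Pi_{t-1},p)$ and $V':=W(\Pi_t,p)$. Then
\[
\E_0\big[\one_{V<1}\cdot|V'-V|\big]\;\le\;11\,\IC(p)+2.
\]
\end{claim}

\begin{proof}
Call a transcript $\tau$ of $t-1$ rounds \emph{good} if $\Prb_0[\tau]>0$ and $W(\tau,p)<1$, and fix a good $\tau$. Let $M_u$ be the message of $u$ in round $t$. Conditioned on $\tau$ the players remain independent, and the law of $M_u$ does not depend on how the other players' bits were drawn. Let $A_u$ be this law when $X_u=0$, and let $B_u$ be this law under $\Prb_p$. Explicitly, if $\tau'$ extends $\tau$ by a round in which $u$ writes $z$, then
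\[
A_u(z)=\frac{q_u(\tau',0)}{q_u(\tau,0)},\qquad B_u(z)=\frac{q_u(\tau',p)}{q_u(\tau,p)}.
\]
Put $K_u(\tau):=\Div{A_u}{B_u}$.

Under $\Prb_0[\,\cdot\mid\tau]$, the variables $Y_u:=\ln\frac{A_u(M_u)}{B_u(M_u)}$ are independent, with $\E[Y_u]=K_u(\tau)$ and $\E[e^{-Y_u}]\le1$. Their sum $S$ therefore also satisfies $\E[e^{-S}]\le1$. Round $t$ adds $S-Y_u$ to the $u$'th sum in \eqref{eq_W}. The function $\varphi(y):=y+e^{-y}-1$ is nonnegative and satisfies $|y|\le1+\varphi(y)$ (for $y<0$ this says $2|y|\le e^{|y|}$). Hence
\[
|V'-V|\;\le\;|S|+\max_u|Y_u|\;\le\;2+\varphi(S)+\sum_u\varphi(Y_u).
\]
Since $\E[\varphi(S)]\le\E[S]$ and $\E[\varphi(Y_u)]\le\E[Y_u]$, we get
\begin{equation}\label{eq_step}
\E_0\big[\,|V'-V|\;\big|\;\tau\big]\;\le\;2+2\sum_uK_u(\tau).
\end{equation}

It remains to charge the divergences to the information cost. For every $u$,
\begin{align*}
I_p(X_u;\Pi)&\ge I_p(X_u;M_u\mid\Pi_{t-1})&&\text{(by Fact~\ref{fact_mono})}\\
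&\ge\sum_{\tau\text{ good}}\Prb_p[\tau,\ X_u=0]\cdot K_u(\tau)&&\text{(dropping terms of \eqref{eq_mi})}\\
&\ge\frac1{2e}\sum_{\tau\text{ good}}\Prb_0[\tau]\cdot K_u(\tau)&&\text{(by \eqref{eq_measure}).}
\end{align*}
Multiplying \eqref{eq_step} by $\Prb_0[\tau]$ and summing over good $\tau$ gives the bound $2+4e\cdot\IC(p)$, and $4e<11$.
\end{proof}

We now lower the popularity by one step per round. For $0\le t\le r$ let
\[
\delta_t:=\E_0\big[\min\{1,W(\Pi_t,p_{t+1})\}\big],
\]
so that $\delta_0=0$. For $t\in[r]$, take $V,V'$ as in Claim~\ref{cl_round} with $p=p_t$. By \eqref{eq_convex} and $d\ge1$, we have $W(\Pi_t,p_{t+1})\le V'/d\le V+|V'-V|/d$. Therefore
\[
\min\{1,W(\Pi_t,p_{t+1})\}\;\le\;\min\{1,V\}+\one_{V<1}\cdot|V'-V|/d,
\]
the case $V\ge1$ being trivial. Taking expectations and applying the claim,
\begin{equation}\label{eq_rec}
\delta_t\;\le\;\delta_{t-1}+\big(11\,\IC(p_t)+2\big)/d.
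\end{equation}
Finally let $p=p_{r+1}$. Apply \eqref{eq_measure} with $u=U(\tau)$ to each full transcript $\tau$ with $\Prb_0[\tau]>0$, and sum. As $e^{-x}\ge1-\min\{1,x\}$, this gives
\[
\Prb_p[X_U=0]\;\ge\;(1-p)\,\E_0\big[e^{-W(\Pi,p)}\big]\;\ge\;(1-p)(1-\delta_r)\;\ge\;1-p-\delta_r.
\]
Together with \eqref{eq_rec}, this proves the lemma.
\end{proof}

Summing Lemma~\ref{lem_game} over the items bounds the size of the matching.

\begin{theorem}\label{thm_mu}
Every $r$-round protocol $\pi$ with bandwidth $\ell$ satisfies $\E_{G\sim\mu}[N_\pi(G)]\le2mr\gamma$.
\end{theorem}

\begin{proof}
We may assume that $\pi$ is deterministic. For an item $v$, let $c_v:=\sum_uI(X_{uv};\Pi\mid L)$. All the bits $X_{uv}$ are independent given $L$, so Fact~\ref{fact_sum} gives $\sum_vc_v\le H(\Pi)\le2nr\ell$.

Fix $v$ and a value $\lambda$ of $L_{-v}$. Then $\pi$ is a protocol for the one-item game: the bit of player $u$ is $X_{uv}$, her private coins are her other $m-1$ input bits, and the referee names the bidder who receives $v$ (bidder $1$ if there is none). Let $\IC_\lambda$ be its information cost. Running this protocol under $\Prb_{p_t}$ is the same as running $\pi$ under $\mu$ conditioned on $L_{-v}=\lambda$ and $L_v=t$. Since $L_v$ is independent of $L_{-v}$,
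\[
c_v\;\ge\;\gamma\sum_{t=1}^r\E_\lambda\big[\IC_\lambda(p_t)\big].
\]
The event $L_v\le r$ has probability $r\gamma$. When $L_v=r+1$ we use Lemma~\ref{lem_game}, averaged over $\lambda$. This yields
\[
\Prb[v\text{ is given to a neighbor}]\;\le\;r\gamma+\frac1{2n}+\frac{2r}{d}+\frac{11\,c_v}{\gamma d}.
\]
Sum over $v$, and use $d\le n\le m$ and $\gamma\le1\le\ell$:
\[
\E[N_\pi(G)]\;\le\;mr\Big(\gamma+\frac3d+\frac{22\,\ell}{\gamma d}\Big)\;\le\;mr\Big(\gamma+\frac{25\,\ell}{\gamma d}\Big)\;=\;2mr\gamma.\qedhere
\]
\end{proof}

The main result now follows by choosing $m$.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
(i) The claimed ratio equals $1/(18r\gamma)$, so there is nothing to prove if $r\gamma>1/2$. Otherwise take $\mu$ with $m=n$. By Fact~\ref{fact_opt}, a maximum matching has expected size at least $(1-e^{-1/8})n\ge n/9$. By Theorem~\ref{thm_mu}, a protocol achieves at most $2nr\gamma$.

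(ii) Let $a:=n^{1/5^{r+1}}$. We may assume $a>5$, as otherwise the claimed bound $5n/a$ is at least $n$. Put $y:=d^{1/25}$. Since $5^{r-1}\ge r^2$, we have $y\ge a^r$, so each of $5,a,\ell,r$ is at most $y$. Consequently
\[
r\gamma\le5y^{-11}\le1/2,\qquad\ln(2n)=\ln2+25r\ln y\le25y^2.
\]
Take $\mu$ with $m:=\lceil8n\ln(2n)\rceil\le225ny^2\le n^2$. By Fact~\ref{fact_opt} and a union bound, $G$ has a matching of size $n$ with probability at least $1/2$. Condition $\mu$ on this event. This at most doubles the expected matching size of any protocol, which by Theorem~\ref{thm_mu} is then at most
\[
4mr\gamma\;\le\;4500\,n/y^{9}\;\le\;5n/y\;\le\;5n/a.\qedhere
\]
\end{proof}

By part (i), a protocol with ratio $\alpha$ must have $n^{1/(2r)}\le90\,\alpha r\sqrt\ell$. If $\alpha$ and $\ell$ are polylogarithmic in $n$, this forces $r=\Omega(\log n/\log\log n)$.

\appendix
\section{The bound for the original distribution}\label{app}

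Fix $\ell\ge2$. The distribution $\mu_r$ of \cite{ANRW15} has $n_r=\ell^{5^{r+1}}$ bidders and $m_r$ items, and $\mu_0$ is a uniformly random perfect matching with $m_0=n_0$. To sample from $\mu_{r+1}$, let $F:=\ell n_r^2$, and take $n_r^4$ blocks of $n_r$ bidders and $n_r^4+F$ blocks of $m_r$ items. Declare $F$ uniformly chosen item blocks to be \emph{fooling}. Pair the remaining item blocks uniformly at random with the bidder blocks, and place an independent copy of $\mu_r$ on each pair. Lastly, in each fooling block, give each bidder an independent neighborhood drawn from her marginal under $\mu_r$.\footnote{In \cite{ANRW15} the names inside each block are also permuted at random, which makes this marginal a uniform set of a fixed size. A random renaming cannot help a protocol, since it can be performed with public coins. The proof therefore covers both conventions.} By induction, $m_r\le n_r^2$.

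\begin{proposition}[\cite{ANRW15}, Theorem 4.1]
Under $\mu_r$, every $r$-round protocol with bandwidth $\ell$ has expected matching size at most $5n_r/\ell=5n_r^{1-1/5^{r+1}}$.
\end{proposition}

The proof is the round elimination of \cite{ANRW15} with two shortcuts. We fix the inputs outside one block and treat the fooling edges as private coins, and we compare the first messages directly with the product of their marginals. We use Pinsker's inequality: the statistical distance between $P$ and $Q$ is at most $\sqrt{\Div{P}{Q}/2}$.

\begin{proof}
Let $s_rn_r$ be the largest expected matching size of an $r$-round protocol with bandwidth $\ell$ under $\mu_r$, so $s_0=1/n_0$. Consider a deterministic $(r+1)$-round protocol under $\mu_{r+1}$ and a bidder block $B$. Condition on the set $\cI$ consisting of the $F$ fooling blocks and the block $J$ paired with $B$. Then $J$ is uniform in $\cI$. Given $J=j$, the input of a bidder $u\in B$ consists of independent neighborhoods $(G_{u,k})_{k\in\cI}$, whose law does not depend on $j$. Her first message $M_u$ is a function of them. Hence $c_{u,k}:=I(G_{u,k};M_u)$ does not depend on $j$ either, and $\sum_kc_{u,k}\le2\ell$ by Fact~\ref{fact_sum}.

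Now fix $J=j$ and the inputs of all bidders outside $B$, which are independent of the inputs in $B$ given $\cI$ and $J$. The outside messages become functions of the blackboard. What remains is an $(r+1)$-round protocol for the graph $G'=(G_{u,j})_{u\in B}\sim\mu_r$, in which the fooling edges are private coins. With $M=(M_u)_{u\in B}$, the pair $(G',M)$ has law
\[
P=\mu_r(G')\prod_{u}\Prb[M_u\mid G_{u,j}].\qquad\text{Let}\qquad Q:=\mu_r(G')\prod_u\Prb[M_u].
\]
Then $\Div{P}{Q}=\sum_uc_{u,j}$. Given $(G',M)$, the players' coins are independent, and the law of $u$'s coins depends only on $(G_{u,j},M_u)$.

Define an $r$-round protocol for $G'$ as follows. Public coins draw the $M_u$ independently from their marginals. Each $u$ draws her coins conditioned on $(G_{u,j},M_u)$, arbitrarily if this pair is impossible. The players then run the last $r$ rounds. This experiment differs from the original one only in that $(G',M)$ has law $Q$ instead of $P$. So the original protocol finds in expectation at most $n_r\big(s_r+\sqrt{\sum_uc_{u,j}/2}\big)$ edges of $G'$. By concavity, the square root averages over $j$ to at most $\sqrt{n_r\ell/(F+1)}\le n_r^{-1/2}$.

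Sum over the $n_r^4$ bidder blocks, and add the number of fooling items, $Fm_r\le\ell n_r^4\le n_{r+1}n_r^{-1/2}$. This gives $s_{r+1}\le s_r+2n_r^{-1/2}$. Hence $s_r\le n_0^{-1}+4n_0^{-1/2}\le5/\ell$ for every $r$.
\end{proof}

\end{document}
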